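\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Var}{Var}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathcal{R}}

\title[Log-concavity for abelian Hessenberg graphs of every rank]
{Log-concavity of elementary coefficients for all but finitely many
abelian Hessenberg graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A16, 05A20, 60F05}
\keywords{Chromatic quasisymmetric function, abelian Hessenberg function,
log-concavity, $q$-hit number, local limit theorem}

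\begin{document}

\begin{abstract}
Write the chromatic quasisymmetric function of a Hessenberg function $h$ of
order $n$ as $\sum_\mu c_\mu(q)e_\mu$. We prove that there is an absolute
constant $n_0$ such that every nonzero $c_\mu(q)$ is log-concave with interval
support whenever $h$ is abelian and $n\geq n_0$. The complement-Ferrers
diagram is arbitrary; Kafidov had treated diagrams with at most three rows or
at most three columns. A residue computation factors each coefficient into
$q$-integers and a single kernel, and a M\"obius substitution expresses the
kernel through a sum of independent Bernoulli and geometric variables. The
resulting limit laws control every log-concavity inequality, from the center
of the coefficient sequence to its ends. We do not compute $n_0$, so finitely
many abelian cases remain undecided.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

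A Hessenberg function $h$ of order $n$ determines a natural unit interval
graph $G_h$, whose chromatic quasisymmetric function can be written
\begin{equation}\label{eq:expansion}
  X_{G_h}(\xx;q)=\sum_{\mu\vdash n}c_\mu(q)e_\mu(\xx).
\end{equation}
Shareshian and Wachs conjectured that the coefficient sequence of each
$c_\mu(q)$ is nonnegative and unimodal \cite{SW}. Hikita proved that
$c_\mu(q)\geq0$ for real $q>0$ \cite{Hikita}, and a recent preprint proves
nonnegativity of the coefficients \cite{OpenAI}. Abreu and Nigro proposed that
every $c_\mu(q)$ is even log-concave \cite[Conjecture~5.3]{AN}. Kafidov
refuted this with a nonabelian graph on $13$ vertices \cite[Theorem~1.2]{K}.
Failures in other Lie types appear in \cite[Example~9.4]{BHL}.

For abelian $h$, more is known. Graded $e$-positivity is due to Harada and
Precup \cite{HP}. Abreu and Nigro expressed the $c_\mu(q)$ through the $q$-hit
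numbers of Garsia and Remmel \cite{GR} and proved unimodality \cite{AN}.
Kafidov proved log-concavity when the complement-Ferrers rank $\rho$ is at
most three \cite[Theorem~1.1]{K}, and asked whether it holds for every abelian
function \cite[Section~9]{K}. We answer this question affirmatively, with at
most finitely many exceptions.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $n_0$ with the following property. If $h$ is an
abelian Hessenberg function of order $n\geq n_0$, of any complement-Ferrers
rank, then every nonzero $c_\mu(q)$ in \eqref{eq:expansion} is nonnegative and
log-concave with interval support.
\end{theorem}

The threshold does not depend on the rank, which may be as large as $n/2$.
Since $n\geq2\rho$, the theorem settles every rank $\rho\geq n_0/2$ in all
orders, and it leaves only finitely many cases in the smaller ranks.

The proof has three parts. First, a residue computation writes $c_\mu(q)$ as a
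product of $q$-integers and a kernel $W(q)$. The kernel need not be
log-concave, but it is always accompanied by a factorial $[s]_q!$ with
$s\geq(n-2)/4$. Second, two contour formulas express $W$ through independent
random variables conditioned on their sum. Third, we tilt the coefficients of
$[s]_q!\,W$ so that a supposed failure of log-concavity sits at the median,
and we determine the possible limit laws. Away from the ends of the support
the limit is Gaussian, with enough Fourier decay to compare adjacent
coefficients. At the ends it is a strictly log-concave law on the integers.

\medskip\noindent\textbf{Novelty and scope.}
We know of no earlier log-concavity theorem covering all diagrams of a given
rank $\rho\geq4$ in all large orders. Our reduction extends the cubic
interpolation of \cite{K} to every rank. Up to normalization, $W$ is a $q$-hit
number, or a connected remixed Eulerian number of Nadeau and Tewari \cite{NT},
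and its recurrence is an instance of the Oslo algorithm for discrete B-splines
\cite{CLR}. The use of tilting and local limit estimates to prove
log-concavity for large parameters goes back to Odlyzko and Richmond
\cite{OR}. Theorem~\ref{thm:main} falls short of the statement for all $n$.
Our argument uses compactness and gives no numerical value of $n_0$, so for
small orders in rank at most three one still needs \cite{K}.

\medskip\noindent\textbf{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:reduction} state the kernel theorem and
give the algebraic reduction. Section~\ref{sec:sequences} collects lemmas on
sequences and divides the analysis into three regimes, which are treated in
Sections~\ref{sec:A} and~\ref{sec:small}. Section~\ref{sec:completion}
finishes the proof, and Section~\ref{sec:open} discusses what remains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hessenberg graphs and log-concavity}

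A \emph{Hessenberg function} of order $n$ is a nondecreasing map $h$ from
$\{1,\dots,n\}$ to itself with $h(i)\geq i$. The edges of $G_h$ are the pairs
$i<j\leq h(i)$. The function $X_{G_h}(\xx;q)$ is the sum of the monomials
$x_{\kappa(1)}\cdots x_{\kappa(n)}$ over proper colorings $\kappa$, weighted
by a factor $q$ for each edge $i<j$ with $\kappa(i)<\kappa(j)$.

We call a sequence $(p_j)$ \emph{log-concave} if it is nonnegative, its
support is an interval, and $p_j^2\geq p_{j-1}p_{j+1}$ for all $j$. The term
applies to polynomials through their coefficients and to integer-valued random
variables through their laws. It is classical that log-concavity is preserved
by convolution and by pointwise limits. We write
$[a]=[a]_q=1+q+\dots+q^{a-1}$ and $[a]!=[1][2]\cdots[a]$. Products of such
$q$-integers are log-concave.

\subsection{Abelian functions and the specialization}

Following \cite{K}, let $\lambda$ be the partition with column lengths
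$n-h(i)$. Then $h$ is \emph{abelian} if $\lambda_1+\ell(\lambda)\leq n$, and
its \emph{complement-Ferrers rank} is $\rho=\min\{\lambda_1,\ell(\lambda)\}$.
Put $\psi_j(\xi)=\prod_{a=0}^{j-1}(\xi-q^a)$.

\begin{proposition}[Abreu--Nigro]\label{prop:AN}
Let $h$ be abelian. Transposing $\lambda$ does not change $X_{G_h}$. Moreover,
$X_{G_h}=\sum_{j=0}^{\rho}c_j(q)e_{(n-j,j)}$, where
\begin{equation}\label{eq:special}
 \prod_{i=1}^n\bigl(\xi-q^{h(i)-i}\bigr)
 =\sum_{j=0}^{\rho}c_j(q)\,\frac{\psi_j(\xi)\psi_{n-j}(\xi)}{[j]!\,[n-j]!}.
\end{equation}
\end{proposition}

These facts come from \cite[Theorems~1.2 and~1.3, and the proof of
Proposition~3.3]{AN}; see also \cite[Section~2]{K}. The specialization there
has linear factors $\xi'-[a]$. The substitution $\xi'=(1-\xi)/(1-q)$ turns it
into \eqref{eq:special}.

\subsection{The uniform kernel theorem}

Let $P\geq1$ and $k,l\geq0$ be integers, and put $r=k+l$. Given integers
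$1\leq x_1,\dots,x_r\leq P-1$, put $y_t=P-x_t$ and define
\begin{equation}\label{eq:W}
 W=W_{k,l}=\sum_{S}\ \prod_{t\notin S}\bigl[x_t+\#\{u\in S:u<t\}\bigr]
 \prod_{t\in S}q^{x_t}\bigl[y_t+\#\{u\notin S:u<t\}\bigr],
\end{equation}
where $S$ runs over the $k$-element subsets of $\{1,\dots,r\}$. Every summand
is symmetric about the degree $\frac12\bigl(\sum_t(x_t-1)+kP+kl\bigr)$. Hence
$W$ is nonnegative and palindromic with interval support. Complementing $S$
shows that the exchange
\begin{equation}\label{eq:exchange}
 (k,l,x_t)\longleftrightarrow(l,k,y_t)
\end{equation}
changes $W$ only by a power of $q$. The quartic kernel of \cite{K} corresponds
to $(k,l)=(1,2)$.

\begin{theorem}[Uniform kernel theorem]\label{thm:kernel}
For every $\varepsilon>0$ there is $n_1$ such that $[s]!\,W$ is log-concave
whenever $n\geq n_1$, $P+r\leq n$, and $\varepsilon n\leq s\leq n$.
\end{theorem}

The factorial cannot be omitted. For $k=l=1$, $(x_1,x_2)=(1,4)$, and any
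$P\geq5$, the kernel is $q[5][P-1]+q^4[P-3]$, whose nonzero coefficients begin
$1,2,3,5$.

\section{The exact reduction in every rank}\label{sec:reduction}

\subsection{Contour formulas for the kernel}

For $0<q<1$, let $J_{k,l}$ be the sum of the residues at
$\xi=q^{-k},\dots,q^0$ of
\begin{equation}\label{eq:form}
 \frac{\prod_{t=1}^r(\xi-q^{x_t})}
 {\prod_{a=-k}^{0}(\xi-q^a)\prod_{a=P}^{P+l}(\xi-q^a)}\,d\xi .
\end{equation}

\begin{lemma}\label{lem:residue}
We have $q^{\binom{k+1}2}W_{k,l}=(1-q)[P][P+1]\cdots[P+r]\,J_{k,l}$.
\end{lemma}

\begin{proof}
For $r=0$ both sides equal $1$. For $r\geq1$, write $\xi-q^{x_r}$ as a linear
combination of $\xi-q^{-k}$ and $\xi-q^{P+l}$. This gives
\[
 [P+r]J_{k,l}=[x_r+k]J_{k,l-1}+q^{x_r+k}[y_r+l]J_{k-1,l}.
\]
Here $J_{-1,l}=0$, and $J_{k,-1}=0$ because the residues of a rational
function of degree $-2$ sum to zero. Separating the cases $r\notin S$ and
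$r\in S$ in \eqref{eq:W} gives
$W_{k,l}=[x_r+k]W_{k,l-1}+q^{x_r}[y_r+l]W_{k-1,l}$. Induction on $r$ completes
the proof.
\end{proof}

Put $\tau_i=[i]/[P+i]$. The identity $[a+1][P+a]-[a][P+a+1]=q^a[P]$ gives
\begin{equation}\label{eq:Delta}
 \Delta_a:=\log\frac{\tau_{a+1}}{\tau_a}=\log(1+\eta_a),\qquad
 \eta_a=\frac{q^a[P]}{[a][P+a+1]}.
\end{equation}
Thus $\tau_i$ increases with $i$. For $0<q\leq1$ we have $\eta_a\leq1$, and
$\Delta_a$ decreases with $a$. Below, $\CT$ denotes the constant term of a
Laurent expansion.

\begin{proposition}[Two contour formulas]\label{prop:contour}
Let $k,l\geq1$. For complex $q$ with $0<|q|<1$,
\begin{equation}\label{eq:zformula}
 W=\frac{\prod_{a=P}^{P+r}(1-q^a)}{(1-q)^r}\,
 \CT_z\frac{z^{-k}\prod_t(1+zq^{x_t})}
 {\prod_{i=0}^k(1+q^i/z)\prod_{j=0}^l(1+zq^{P+j})}
\end{equation}
on the annulus $1<|z|<|q|^{-P}$. For real $q>0$ we have $W=\CT_w\RR$ on the
annulus $\tau_k<|w|<(q^P\tau_l)^{-1}$, where
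\begin{equation}\label{eq:wformula}
 \RR=w^{-k}\prod_{i=1}^k\frac{[P+l+i]}{[P+i]}\cdot
 \frac{\prod_t\bigl([x_t]+wq^{x_t}[y_t]\bigr)}
 {\prod_{i=1}^k(1-\tau_i/w)\prod_{j=1}^l(1-q^P\tau_jw)}.
\end{equation}
If $0<q<1$, $z=(w-1)/(1-wq^P)$, and
$\mathcal A=\{-k,\dots,-1\}\cup\{P+1,\dots,P+l\}$, then
\begin{equation}\label{eq:Rz}
 \RR=q^{-\binom{k+1}2}[P+1]\cdots[P+r]\,
 \frac{\prod_t(1+zq^{x_t})}{\prod_{a\in\mathcal A}(1+zq^a)}.
\end{equation}
\end{proposition}

\begin{proof}
First let $0<q<1$. The substitution $\xi=-1/z$ turns \eqref{eq:form} into
\[
 \frac{\prod_t(1+zq^{x_t})}{\prod_{a\in\mathcal A}(1+zq^a)}\cdot
 \frac{dz}{(1+z)(1+zq^P)},
\]
and the selected poles become $z=-q^i$ for $0\leq i\leq k$.
Lemma~\ref{lem:residue} now gives \eqref{eq:zformula}. Next,
\[
 (1-wq^P)(1+zq^a)=(1-q^a)+w(q^a-q^P),\qquad
 \frac{dw}{w}=\frac{(1-q^P)\,dz}{(1+z)(1+zq^P)}.
\]
The first identity proves \eqref{eq:Rz}. The second shows that $W$ is the sum
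of the residues of $\RR\,dw/w$ at $w=0,\tau_1,\dots,\tau_k$, which is
$\CT_w\RR$. Both formulas extend to the stated ranges by analyticity in $q$.
For the second one, note that the circle $|w|=q^{-P/2}$ lies in the annulus
for every $q>0$.
\end{proof}

\subsection{Extraction of the coefficients}

\begin{proposition}[Factorization]\label{prop:factor}
Let $h$ be abelian and let $c_j\neq0$. If $j=\rho$, then $c_j$ is a monomial
times a product of $q$-integers. If $j<\rho$, then
\begin{equation}\label{eq:factor}
 c_j=q^{j+\binom k2}\,[j]!\,[P-1]!\,[n-2j]\,W
\end{equation}
for a kernel $W$ whose parameters satisfy $P+r=n-j$ and $j+P\geq n/2$.
\end{proposition}

\begin{proof}
For $\rho=0$ we have $c_0=[n]!$. Otherwise, transpose so that
$\lambda_1=\rho$, and put $A_t=h(t)-t$ for $1\leq t\leq\rho$. The left side of
\eqref{eq:special} is $\psi_{n-\rho}(\xi)\prod_t(\xi-q^{A_t})$, and
\begin{equation}\label{eq:A}
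 \rho\leq n/2,\qquad A_1\geq\rho-1,\qquad A_\rho\leq n-\rho-1,\qquad
 A_{t+1}\geq A_t-1.
\end{equation}
Therefore, if $\max A_t\geq n-\rho$, then every integer from $n-\rho$ to
$\max A_t$ occurs among the $A_t$. Likewise, if $\min A_t\leq j<\rho$, then
every integer from $\min A_t$ to $j$ occurs.

Divide \eqref{eq:special} by $\psi_{n-\rho}$ and set $\xi=q^{n-\rho}$. Only
the term $j=\rho$ survives. Thus $c_\rho=0$ if $\max A_t\geq n-\rho$, and
otherwise $c_\rho$ is a power of $q$ times
$[\rho]!\,[n-2\rho]!\prod_t[n-\rho-A_t]$.

Now fix $j<\rho$. Divide \eqref{eq:special} by $\psi_{j+1}\psi_{n-j+1}$ and
sum the residues at $q^0,\dots,q^j$. A term with index greater than $j$ has no
pole at these points. A term with smaller index has all its poles there and
has degree $-2$. So only $c_j$ survives, and
\[
 c_j=q^j(1-q)[j]!\,[n-j]!\,[n-2j]\sum_{a=0}^{j}\operatorname*{Res}_{\xi=q^a}
 \frac{\prod_t(\xi-q^{A_t})}
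 {\prod_{b=0}^j(\xi-q^b)\prod_{b=n-\rho}^{n-j}(\xi-q^b)}.
\]
Cancel common factors. If either product in the denominator cancels
completely, then $c_j=0$. Otherwise, by the consequences of \eqref{eq:A}, the
remaining poles have exponents $0,\dots,k$ and $k+P,\dots,k+P+l=n-j$, where
\[
 k=\min\{j,\min A_t-1\},\qquad k+P=\max\{n-\rho,\max A_t+1\}.
\]
There are $k+l$ remaining zeros, with exponents strictly between $k$ and
$k+P$. Rescaling $\xi$ by $q^k$ shows that the residue sum is
$q^{-k}J_{k,l}$. Lemma~\ref{lem:residue} gives \eqref{eq:factor}, and
$j+P\geq k+P\geq n-\rho\geq n/2$.
\end{proof}

\section{Sequence lemmas and tilting}\label{sec:sequences}

\subsection{Three lemmas}

We use two published results. Walkup proved that if $(a_i)_{i\geq0}$ and
$(b_j)_{j\geq0}$ are log-concave, then so is the sequence
$\sum_{i+j=m}\binom mi a_ib_j$ \cite{Walkup}. Bobkov, Marsiglietti, and
Melbourne proved that every log-concave integer variable $N$ satisfies
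\begin{equation}\label{eq:BMM}
 \max_j\PP(N=j)\leq C(1+\Var N)^{-1/2}
\end{equation}
with an absolute constant $C$ \cite[Theorem~1.1]{BMM}.

\begin{lemma}[Poisson smoothing]\label{lem:poisson}
Let $p$ be the convolution of a log-concave law $a$ on $\mathbb Z_{\geq0}$
with a Poisson law $b$ of positive mean. Then $p_d^2>p_{d-1}p_{d+1}$ at every
point $d$ of the support of $p$.
\end{lemma}

\begin{proof}
We may assume $a_0>0$. By the Cauchy--Binet formula,
\[
 p_d^2-p_{d-1}p_{d+1}=\sum_{i<j}(a_ia_{j-1}-a_{i-1}a_j)
 (b_{d-i}b_{d+1-j}-b_{d+1-i}b_{d-j}).
\]
All terms are nonnegative, and the term $(i,j)=(0,1)$ is positive.
\end{proof}

In the next two lemmas the random variables depend on $n\to\infty$.

\begin{lemma}[Mass at the mean]\label{lem:mean}
Let $N$ be log-concave with integer mean $k$ and variance $V$. Then
$\PP(N=k)\geq c(1+V)^{-1/2}$. If $N'$ is log-concave and can be coupled with
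$N$ so that $\E(N-N')^2=o(1+V)$, then $\PP(N'=k)\sim\PP(N=k)$.
\end{lemma}

\begin{proof}
Let $p$ be the law of $N$. Jensen's inequality gives
$\log p_k\geq\E\log p_N$. The entropy $-\E\log p_N$ is at most
$\frac12\log(2\pi e(V+\frac1{12}))$, as one sees by adding a uniform variable
on $[0,1]$ and comparing with a Gaussian. This proves the first assertion. It
also proves the second when $V$ is bounded, since then $\PP(N\neq N')\to0$.

Let $V\to\infty$. By \eqref{eq:BMM}, $\E|N-k|\geq c\sqrt V$. Hence the
positive and negative parts of both $N-k$ and $N'-k$ have means at least
$c\sqrt V$, while their second moments are $O(V)$. So each law has, on each
side of $k$, a point of mass at least $c/\sqrt V$ whose distance from $k$ is
of order $\sqrt V$. By log-concavity and \eqref{eq:BMM}, both mass functions
are of order $V^{-1/2}$ on an interval $|j-k|\leq2c\sqrt V$. Their logarithms,
being concave, are therefore $O(V^{-1/2})$-Lipschitz on $|j-k|\leq c\sqrt V$.
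For small fixed $\eta$ we obtain
\[
 \PP(|N-k|\leq\eta\sqrt V)=2\eta\sqrt V\,\PP(N=k)\bigl(1+O(\eta)+o(1)\bigr),
\]
and the same for $N'$. The left sides differ by $o(1)$, by the coupling and
\eqref{eq:BMM}. Now let $\eta\to0$.
\end{proof}

Write $\varphi_X(\alpha)=\E e^{\ii\alpha X}$.

\begin{lemma}[Fourier criterion]\label{lem:fourier}
Let $X$ be integer-valued with law $p$, and let $d$ be an integer with
$\PP(X\geq d)=\frac12$. Suppose that $\sigma\to\infty$, that a translate of
$X/\sigma$ converges in law to a normal distribution, possibly degenerate, and
that
\begin{equation}\label{eq:decay}
 |\varphi_X(\alpha)|\leq C(1+\sigma|\alpha|)^{-4}\qquad(|\alpha|\leq\pi).
\end{equation}
Then $p_d^2>p_{d-1}p_{d+1}$ for large $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:decay} the limiting variance $v$ is positive. Since $d$ is a
median, $(X-d)/\sigma$ converges to the centered normal law of variance $v$.
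Fourier inversion gives
\[
 p_d^2-p_{d-1}p_{d+1}=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}
 \varphi_{X-d}(\alpha)\varphi_{X-d}(\alpha')
 \bigl(1-\cos(\alpha-\alpha')\bigr)\,d\alpha\,d\alpha'.
\]
Rescale both variables by $\sigma$. By dominated convergence, $\sigma^4$ times
this expression tends to $1/(2\pi v^2)$.
\end{proof}

\subsection{The three regimes}\label{sec:regimes}

Suppose that Theorem~\ref{thm:kernel} fails for some $\varepsilon$. Then there
is a sequence of polynomials $f=[s]!\,W=\sum_jf_jq^j$, with $n\to\infty$, and
of indices $d$ with $f_d^2<f_{d-1}f_{d+1}$. We work with this sequence until
Section~\ref{sec:completion} and pass to subsequences freely. The positive
constants $c,C$ may change from line to line and do not depend on $n$.

We have $k,l\geq1$, since otherwise $W$ is a single product. By palindromicity
we may assume that $d$ is at most the center of $f$. For $0<q_0\leq1$, let $X$
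have the law $p_j=f_jq_0^j/f(q_0)$. The probability $\PP(X\geq d)$ is at least
$\frac12$ when $q_0=1$, and it tends to $0$ with $q_0$ because $f_{d-1}>0$.
Fix $q_0$ so that
\begin{equation}\label{eq:failure}
 \PP(X\geq d)=\tfrac12;\qquad\text{we still have}\quad p_d^2<p_{d-1}p_{d+1}.
\end{equation}
Put $M=nq_0$, and define $z_0>0$ by
\begin{equation}\label{eq:z0}
 \sum_t\pi_t=k,\qquad \pi_t=\frac{z_0q_0^{x_t}}{1+z_0q_0^{x_t}}.
\end{equation}
The exchange \eqref{eq:exchange} translates $X$ and replaces $z_0$ by
$1/(z_0q_0^P)$. After this exchange if necessary, we may assume that one of
the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $M\to\infty$ and $k=O(M)$;
\item $q_0\to0$, $z_0\to\infty$, and $z_0q_0^P\to0$;
\item $M=O(1)$ and $z_0=O(1)$.
\end{enumerate}
Indeed, if $q_0$ is bounded below, then (A) holds. If $q_0\to0$ and (B) fails,
then up to the exchange $z_0$ is bounded. In that case
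$k\leq nz_0q_0=O(M)$, which gives (A) or (C).

\section{The kernel when the factorial controls the variance}\label{sec:A}

Assume (A) throughout this section. Write $q_0=e^{-\theta_0}$,
$q=e^{-\theta}$, and $\delta=\theta-\theta_0$. Derivatives are taken in
$\theta$ unless otherwise indicated. Put
\[
 K=\min\Bigl\{n,\frac1{1-q_0}\Bigr\},\qquad
 L=1+\min\Bigl\{n,\frac{\log n}{\theta_0}\Bigr\},\qquad \sigma=K\sqrt M.
\]
Then
\begin{equation}\label{eq:scales}
 K\leq2M,\qquad K\leq L\leq CK\log M.
\end{equation}
For the last inequality, use $\log n\leq2\log M$ when $q_0\geq n^{-1/2}$, and
$L\leq3$ otherwise.

\begin{proposition}\label{prop:A}
In regime \textup{(A)}, the hypotheses of Lemma~\ref{lem:fourier} hold along a
subsequence.
\end{proposition}

\subsection{Estimates for \texorpdfstring{$q$}{q}-integers}

The decay \eqref{eq:decay} comes from the factorial alone. For
$s/2\leq a\leq s$, let $\varphi$ be the characteristic function of the law
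proportional to $q_0^j$ on $0\leq j<a$. We claim that
\[
 1-|\varphi(\alpha)|^2\geq cq_0\min\{1,K^2\alpha^2\}\qquad(|\alpha|\leq\pi).
\]
The left side is $\E(1-\cos\alpha(j-j'))$ for independent samples $j,j'$. If
$q_0\leq\frac12$, then $K\leq2$, and the pair $(0,1)$ proves the claim. If
$q_0>\frac12$, then each of the first $\min\{a,\lceil K\rceil\}\geq
\max\{2,cK\}$ points has mass at least $c/K$, and pairs of these points prove
it. Multiplying over $a$ gives
$|\varphi_X(\alpha)|\leq\exp(-cM\min\{1,K^2\alpha^2\})$. Since $K\leq2M$, this
implies \eqref{eq:decay}. It remains to prove asymptotic normality.

Put $g_a(\theta)=\log[a]$ for $1\leq a\leq n$, and
\[
 \Omega(\theta)=-\log(q^P\tau_k\tau_l)=P\theta+(g_{P+k}-g_k)+(g_{P+l}-g_l).
\]

\begin{lemma}\label{lem:g}
The functions $g_a$ are holomorphic on a disk $|\delta|\leq c/K$, on which
$|g_a'|\leq Cq_0\min\{a,K\}$ and $|\Omega'|\leq CP$. Moreover,
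$0\leq g_a(\theta_0)\leq\log K$ and $\Omega(\theta_0)\geq P\max\{\theta_0,c/n\}$.
\end{lemma}

\begin{proof}
We have $c\min\{a,K\}\leq[a]_{q_0}\leq\min\{a,K\}$, and on the disk
\[
 \sum_{j<a}j|q|^j\leq Cq_0\min\{a,K\}^2,\qquad a|q|^a\leq C\min\{a,K\}.
\]
For $a\leq K$ these bounds follow from $|q|^j\leq Cq_0^j$, and for $a>K$ from
$1-|q|\geq1/(2K)$. After shrinking $c$, the first bound shows that $[a]_q$
stays within $\frac12[a]_{q_0}$ of $[a]_{q_0}$, and it gives the estimate for
$g_a'$. The second shows that
$(g_{a+1}-g_a)'=-q^a(a+g_a')/[a+1]$ is bounded, whence $|\Omega'|\leq CP$.
Finally, $g_{a+1}-g_a=\log(1+q^a/[a])$ is positive at $\theta_0$, and it is at
least $c/n$ when $\theta_0\leq1/n$.
\end{proof}

\subsection{The independent model}

For real $\theta$ and $\tau_k<w<(q^P\tau_l)^{-1}$, put
\[
 \omega_i=\log(w/\tau_i),\qquad \omega_j'=-\log(q^P\tau_jw)
 \qquad(1\leq i\leq k,\ 1\leq j\leq l).
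\]
The prime in $\omega_j'$, and in $G_j'$ below, is a label. Take independent
Bernoulli variables $B_t$ with odds $wq^{x_t}[y_t]/[x_t]$, and independent
geometric variables $G_i$, $G_j'$ on $\mathbb Z_{\geq0}$ with ratios
$e^{-\omega_i}$, $e^{-\omega'_j}$. The variable
\[
 N=\sum_tB_t-\sum_iG_i+\sum_jG_j'
\]
is log-concave, and \eqref{eq:wformula} says that
\begin{equation}\label{eq:model}
 f(q)=e^{F(w,\theta)}\,\PP_{w,\theta}(N=k),\qquad F=\log([s]!\,\RR).
\end{equation}
We have $w\partial_wF=\E N-k$ and $(w\partial_w)^2F=\Var N$. As $w$ crosses
its interval, $\E N$ increases from $-\infty$ to $\infty$. Choose $w_0$ with
$\E N=k$ at $(w_0,\theta_0)$. At this point
\begin{equation}\label{eq:balance}
 \sum_t\E B_t+\sum_j\E G_j'=k+\sum_i\E G_i,\qquad
 \sum_t\E(1-B_t)+\sum_i\E G_i=l+\sum_j\E G_j'.
\end{equation}

Index the $2r$ summands $B_t,-G_i,G_j'$ by $\nu$. Let $b_\nu$ be the natural
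parameter of the summand: the log-odds, $\omega_i$, or $-\omega_j'$,
respectively. In each case $b_\nu-\log w$ is independent of $w$. The following
quantities are evaluated at $(w_0,\theta_0)$. Let $v_\nu$ be the variance of
the summand. Put $u_\nu=1$ for a Bernoulli summand and
$u_\nu=1/(1-e^{-|b_\nu|})$ for a geometric one. For a geometric variable $G$,
\[
 1/u_\nu\asymp\min\{1,|b_\nu|\},\qquad v_\nu/u_\nu=\E G=u_\nu-1,\qquad
 v_\nu/u_\nu^2=e^{-|b_\nu|}.
\]
Set
\[
 V=\sum_\nu v_\nu,\qquad U=\sum_\nu\frac{v_\nu}{u_\nu},\qquad
 T=\sum_\nu\frac{v_\nu}{u_\nu^2},\qquad u_*=\max_\nu u_\nu.
\]

\begin{lemma}\label{lem:size}
At $(w_0,\theta_0)$, every geometric summand has $|b_\nu|\geq cn^{-2}$, and
\[
 T\leq CM,\qquad U\leq C\sqrt{MV},\qquad u_*U\leq CV\log^2M.
\]
\end{lemma}

\begin{proof}
Since $\omega_k+\omega_l'=\Omega\geq c/n$, one of the two geometric families
has total mean $O(n^2)$. By \eqref{eq:balance}, so does the other. This proves
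the first assertion.

If $q_0\geq\frac14$, then $T\leq2n\leq8M$. Suppose $q_0<\frac14$. The $G_i$
contribute at most $k=O(M)$ to $T$. If $w_0\leq2$, then each $B_t$ and $G_j'$
contributes $O(q_0)$. If $w_0>2$, then $\E G_i\leq1$, so by \eqref{eq:balance}
the $B_t$ and $G_j'$ together contribute at most $2k$. Thus $T\leq CM$, and
Cauchy--Schwarz gives $U\leq\sqrt{TV}\leq C\sqrt{MV}$.

The last inequality is clear if $u_*\leq2$. Otherwise $u_*$ is attained by
$G_k$ or $G_l'$. We treat $G_k$; the other case is identical, using the second
identity in \eqref{eq:balance}. Now $\omega_k<\log2$ and
$\tau_k/\tau_1\leq[k]\leq K$, so $\omega_i\leq\log(2K)$ for all $i$. In
particular $k\leq2KT\leq CM^2$. By \eqref{eq:balance},
\[
 U\leq k+2\sum_i\E G_i\leq C\log M\sum_i\frac1{\omega_i}.
\]
Let $I$ be the number of indices with $\omega_i\leq2\omega_k$. Then
$V\geq cI/\omega_k^2$. By \eqref{eq:Delta} the sequence
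$a\mapsto\omega_{k-a}$ is increasing and convex, so
$\omega_{k-a}\geq(1+a/I)\omega_k$ for $a\geq I$. Hence
$\sum_i1/\omega_i\leq(2+\log k)I/\omega_k$. Since $u_*\leq C/\omega_k$, the
inequality follows.
\end{proof}

\subsection{Moving the saddle point}

Define a reference path by $\log w_1(\theta)=\log\tau_k+\varkappa\Omega$,
where the constant $\varkappa\in(0,1)$ is chosen so that $w_1(\theta_0)=w_0$.
Along this path we regard $b_\nu$ as a function of $\theta$.

\begin{lemma}\label{lem:path}
On a disk $|\delta|\leq c/L$,
\[
 |b_\nu'(\theta)|\leq CL\Bigl(\frac1{u_\nu}+\frac{|b_\nu(\theta_0)|}{\log n}\Bigr).
\]
\end{lemma}

\begin{proof}
For $B_t$, the parameter is $(\varkappa P-x_t)\theta$ plus a bounded number of
terms $g_a$ with bounded coefficients. Lemma~\ref{lem:g} gives
\[
 |\varkappa P-x_t|\leq\min\{n,(|b_\nu(\theta_0)|+C\log n)/\theta_0\}
\]
and $|g_a'|\leq CL$, which proves the bound.

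For $G_i$ we have $\omega_i=\varkappa\Omega+\sum_{a=i}^{k-1}\Delta_a$. The
first term has derivative $O(\varkappa P)$, and
$\varkappa\Omega(\theta_0)\leq\omega_i(\theta_0)$. If $L=1+n$, then
$\varkappa P\leq Cn\min\{1,\omega_i(\theta_0)\}$ by Lemma~\ref{lem:g}.
Otherwise
$\varkappa P\leq\omega_i(\theta_0)/\theta_0\leq L\omega_i(\theta_0)/\log n$.

The sum $\sum_a\Delta_a=\log(\tau_k/\tau_i)$ has derivative $O(K)$ by
Lemma~\ref{lem:g}. It remains to show that its derivative is also
$O(L\omega_i(\theta_0))$. By \eqref{eq:Delta} and Lemma~\ref{lem:g},
$|\Delta_a'|\leq C(a+K)|\eta_a|$. For $a\leq40L$ this is at most
$CL\Delta_a(\theta_0)$. If $a>40L$, then $L=1+\log n/\theta_0$ and
$|\delta|\leq\theta_0/2$, so $|\eta_a|\leq Cn^{-20}$. These terms are absorbed
because $\omega_i(\theta_0)\geq cn^{-2}$. The argument for $G_j'$ is the same,
with $1-\varkappa$ in place of $\varkappa$.
\end{proof}

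Call $\nu$ \emph{remote} if $|b_\nu(\theta_0)|>10\log n$. For the other
indices, Lemma~\ref{lem:path} gives $|b_\nu'|\leq CL/u_\nu$. A remote
parameter moves by at most half its size on the disk. Each remote summand is
therefore constant except with probability $O(n^{-5})$, and its contribution
to the sums below is negligible.

We now correct the path so that $\E N$ stays close to $k$. Put
\[
 A=\sum_\nu v_\nu b_\nu'(\theta_0),\qquad \gamma=-\frac A{1+V},\qquad
 L_1=L\log^2M.
\]
Then $|A|\leq CL(U+n^{-1})$ and $u_*\leq C(1+V)$, so Lemma~\ref{lem:size}
gives $|\gamma|\leq CL_1/u_*$. Let
\[
 w(\theta)=w_1(\theta)e^{\gamma\delta},\qquad \Phi(\theta)=F(w(\theta),\theta).
\]
The parameters along this path are $b_\nu+\gamma\delta$. On a disk
$|\delta|\leq c/L_1$, each nonremote parameter moves by at most
\begin{equation}\label{eq:move}
 CL_1|\delta|/u_\nu,
\end{equation}
and each remote one by at most half its size. In particular, $w(\theta)$ stays
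in the permitted interval for real $\theta$ in this disk. By
\eqref{eq:scales}, $L_1/\sigma\to0$.

\begin{lemma}[Quadratic expansion]\label{lem:quadratic}
For every fixed real $\chi$,
\[
 \log\E e^{-\chi X/\sigma}=\Phi'(\theta_0)\frac\chi\sigma
 +\Phi''(\theta_0)\frac{\chi^2}{2\sigma^2}+o(1).
\]
\end{lemma}

\begin{proof}
Let $\beta_\nu=\pm(b_\nu+\gamma\delta)$, with the sign chosen so that
$\beta_\nu(\theta_0)\geq0$. By \eqref{eq:wformula}, $\Phi$ is the sum of:
\begin{itemize}
\item an affine function of $\theta$;
\item a combination of the $g_a$ whose coefficients have total absolute value
$O(n)$;
\item a term $\log(1+e^{-\beta_\nu})$ for each Bernoulli summand, and a term
$-\log(1-e^{-\beta_\nu})$ for each geometric one.
\end{itemize}
On the disk $|\delta|\leq c/L_1$, the second part varies by $O(M)$, by
Lemma~\ref{lem:g}. By \eqref{eq:move}, a nonremote term in the third part is
holomorphic and varies by $O(v_\nu/u_\nu^2)$. The third part thus varies by
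$O(T+1)=O(M)$. Cauchy's estimate gives $|\Phi'''|\leq CML_1^3=o(\sigma^3)$ on
the disk of half the radius.

In view of \eqref{eq:model}, it remains to show that $\PP(N=k)$ changes by a
factor $1+o(1)$ as $\delta$ moves from $0$ to $\chi/\sigma$. Along the path,
$\E N$ extends holomorphically to the disk and varies there by $O(U+1)$. Its
derivative at $\theta_0$ is $A+\gamma V=-\gamma$. By Cauchy's estimate and
Lemma~\ref{lem:size}, at $\delta=\chi/\sigma$ we have
\[
 \E N-k=O\bigl(L_1/\sigma+(L_1/\sigma)^2(1+\sqrt{MV})\bigr)=o(1+\sqrt V).
\]

Couple the two versions of each summand, independently for different $\nu$. Use
the monotone coupling for Bernoulli variables. For geometric variables, use
the fact that the one with the larger ratio is the sum of the other and an
independent nonnegative variable. This holds because $(1-az)/(1-a'z)$ has
nonnegative coefficients for $0<a<a'$. By \eqref{eq:move}, each nonremote
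difference has variance $O(v_\nu L_1/\sigma)$. The two versions of $N$
therefore differ by a variable with second moment $o(1+V)$, and
Lemma~\ref{lem:mean} applies.
\end{proof}

\subsection{A variance bound without logarithms}

The preceding estimates lose powers of $\log M$. To match the scale in
\eqref{eq:decay}, we need a second-derivative bound without this loss.

\begin{lemma}\label{lem:variance}
We have $\Phi''(\theta_0)\leq C\sigma^2$.
\end{lemma}

\begin{proof}
Since $\partial_wF=0$ at $(w_0,\theta_0)$, the second derivative of $F$ along
a path through this point depends only on the slope of the path. For the path
$w_1(\theta)e^{\eta\delta}$ it equals $Q(\eta)=Q(0)+2A\eta+V\eta^2$. By
Cauchy--Schwarz and Lemma~\ref{lem:path}, $A^2\leq CL^2V(1+V)$. Hence
\[
 \Phi''(\theta_0)-\min Q=\frac{A^2}{V(1+V)^2}\leq CL^2=o(\sigma^2).
\]
So it suffices to find one path along which the second derivative is at most
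$C\sigma^2$.

If $\theta_0\leq1/n$, take the reference path. The Cauchy estimate in the
preceding proof applies with $\gamma=0$ on the disk of radius $c/L$. It gives
$Q(0)\leq CML^2$, and here $L\leq CK$.

Let $\theta_0>1/n$, so that $1/\theta_0\leq K$. We use the coordinate $z$ of
\eqref{eq:Rz}. The terms $g_a$ contribute $O(nq_0K^2)=O(\sigma^2)$, by
Lemma~\ref{lem:g} and Cauchy's estimate. Apart from an affine function, what
remains of $F$ is
\[
 \sum_t\log|1+zq^{x_t}|-\sum_{a\in\mathcal A}\log|1+zq^a|.
\]
If $z$ equals $0$ or $\infty$ at the base point, keep it fixed; the expression
is then affine in $\theta$. Otherwise take the path $z=\pm e^{\zeta\theta}$
with $\zeta$ a real constant.

Suppose that $z<0$. Then $\log|1+zq^a|$ has second derivative
\[
 -\frac{(\zeta-a)^2}{4\sinh^2((\zeta-a)\theta_0/2)}\leq0.
\]
Only the sum over $\mathcal A$ contributes positively. Its indices are
distinct integers, so its contribution is at most
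$C\theta_0^{-2}(1+\theta_0^{-1})$. This is $O(K^2n)=O(\sigma^2)$ if
$q_0\geq\frac14$, and $O(1)$ otherwise.

Suppose that $z>0$. Then $\log(1+zq^a)$ has second derivative
$(\zeta-a)^2\hat\pi_a(1-\hat\pi_a)\geq0$, where $\hat\pi_a=zq^a/(1+zq^a)$ at
the base point. Now only the sum over $t$ contributes positively. Each of its
terms is at most $C/\theta_0^2$, which suffices when $q_0\geq\frac14$. For
$q_0<\frac14$, a term with $|\zeta-x_t|\geq1$ is $O(q_0)$, and any other term
is at most $\hat\pi_{x_t}$. If a term of the second kind exists, then
$\zeta<P$, and the equation $\partial_zF=0$ gives
\[
 \sum_t\hat\pi_{x_t}=\sum_{a\in\mathcal A}\hat\pi_a
 \leq k+\sum_{j\geq1}q_0^j=O(M).
\]
This proves the lemma in all cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
A cumulant generating function is convex, so Lemma~\ref{lem:quadratic} gives
$\Phi''(\theta_0)\geq-o(\sigma^2)$. By Lemma~\ref{lem:variance},
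$\Phi''(\theta_0)/\sigma^2$ converges along a subsequence. The moment
generating function of $(X+\Phi'(\theta_0))/\sigma$ then converges everywhere
to that of a normal law. The bound \eqref{eq:decay} was proved above.
\end{proof}

\section{The kernel at small tilts}\label{sec:small}

In regimes (B) and (C) we have $q_0\to0$. Since
$[s]!=(1-q)^{-s}\prod_{a\leq s}(1-q^a)$, formula \eqref{eq:zformula} gives,
uniformly on $|q|=q_0$,
\begin{equation}\label{eq:small}
 f(q)=\frac{1+o(1)}{(1-q)^{r+s}}\,\CT_z\frac{z^{-k}\prod_t(1+zq^{x_t})}
 {\prod_{i=0}^k(1+q^i/z)\prod_{j=0}^l(1+zq^{P+j})}.
\end{equation}
Let $r_a$ be the number of $t$ with $x_t=a$.

\subsection{Removing the poles in regime (B)}

Assume (B), and write $z_0=q_0^{-\zeta}$. The exchange \eqref{eq:exchange}
preserves (B) and replaces $\zeta$ by $P-\zeta$. We may therefore assume that
$m\leq\zeta\leq m+\frac12$ for an integer $m$.

We now let $B_t$ be independent Bernoulli variables with the means $\pi_t$ of
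\eqref{eq:z0} and variances $v_t$. Put $N=\sum_tB_t$, $V=\sum_tv_t$, and
$V_a=\sum_{x_t=a}v_t$. Since $v_t\leq q_0^{|x_t-\zeta|}$,
\begin{equation}\label{eq:tail}
 \sum_{x_t\neq m,m+1}v_t\,2^{|x_t-m|}\leq CM.
\end{equation}
Let $Y$ have the law of $\sum_tx_tB_t$ conditioned on $N=k$. Let $Z$ be an
independent sum of $r+s$ independent geometric variables of ratio $q_0$. In
this section the scale is defined by
\[
 \sigma^2=M+\min\{V_m,V_{m+1}\}.
\]

\begin{lemma}\label{lem:poles}
Uniformly for $|\alpha|\leq\pi$, we have
$\varphi_X=\varphi_Y\varphi_Z+o(1)$ and
$|\varphi_X(\alpha)|\leq Ce^{-c\sigma^2\alpha^2}$.
\end{lemma}

\begin{proof}
On the circle $|z|=z_0$, the two products in the denominator of
\eqref{eq:small} are $1+o(1)$ uniformly, by (B). Put
$\Xi(\phi,\alpha)=\E\exp(\ii\sum_t(\phi+\alpha x_t)B_t)$. Then
\[
 \varphi_X(\alpha)=\varphi_Z(\alpha)\,
 \frac{\int_{-\pi}^\pi\Xi(\phi,\alpha)e^{-\ii k\phi}(1+o(1))\,d\phi}
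 {\int_{-\pi}^\pi\Xi(\phi,0)e^{-\ii k\phi}(1+o(1))\,d\phi}.
\]
Without the error factors, the quotient is $\varphi_Y(\alpha)$. Writing
$\|\cdot\|$ for the distance to $2\pi\mathbb Z$, we have
\begin{equation}\label{eq:Xi}
 |\Xi(\phi,\alpha)|\leq\exp\Bigl(-c\sum_tv_t\|\phi+\alpha x_t\|^2\Bigr).
\end{equation}
Split the exponent into two equal halves. In the first, keep only the terms
with $x_t\in\{m,m+1\}$. Integrate the second by H\"older's inequality with
weights $v_t/V$. This gives
\[
 \int_{-\pi}^\pi|\Xi(\phi,\alpha)|\,d\phi
 \leq C(1+V)^{-1/2}\exp\bigl(-c\min\{V_m,V_{m+1}\}\alpha^2\bigr).
\]
By Lemma~\ref{lem:mean}, $\PP(N=k)\geq c(1+V)^{-1/2}$. Finally,
$|\varphi_Z(\alpha)|\leq e^{-cM\alpha^2}$ because $s\geq\varepsilon n$. Both
assertions follow.
\end{proof}

\subsection{Large variance}

The next argument is a version of H\'ajek's central limit theorem for
rejective sampling \cite{Hajek}.

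\begin{proposition}\label{prop:Blarge}
In regime \textup{(B)} with $\sigma\to\infty$, the hypotheses of
Lemma~\ref{lem:fourier} hold along a subsequence.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:poles}, it suffices to show that translates of $Z/\sigma$
and $Y/\sigma$ have normal limits. For $Z$, either $M=o(\sigma^2)$ and the
limit is a point mass, or $M\asymp\sigma^2\to\infty$ and the ordinary central
limit theorem applies.

Put $\Lambda=10\log\sigma$. By \eqref{eq:tail}, the indices with
$|x_t-m|>\Lambda$ contribute $o(1)$ to $\sum_tv_t|x_t-m|^3$. Suppose first
that $V$ is bounded. Then $\sum_t(x_t-m)B_t$ has variance
$O(\Lambda^2)=o(\sigma^2)$, and $\PP(N=k)\geq c$. So a translate of $Y/\sigma$
tends to zero in probability.

Suppose that $V\to\infty$. Put $\bar x=\sum_tv_tx_t/V$ and
$D=\sum_tv_t(x_t-\bar x)^2$. Replacing $\bar x$ by $m$ or by $m+1$ can only
increase $D$, so $D\leq C\sigma^2$ by \eqref{eq:tail}. Also
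$|\bar x-m|\leq\Lambda+o(1)$, and therefore
\[
 \sum_tv_t|x_t-\bar x|^3\leq C\Lambda D+o(1)=o(\sigma^3).
\]
Fix $\chi$ and set $\alpha=\chi/\sigma$. In the integral for
$\varphi_Y(\alpha)$, substitute $\phi=\eta/\sqrt V-\alpha\bar x$ with
$|\eta|\leq\pi\sqrt V$. Up to a phase independent of $\eta$, the integrand is
\[
 \prod_t\E\exp\Bigl(\ii\bigl(\eta/\sqrt V+\alpha(x_t-\bar x)\bigr)(B_t-\pi_t)\Bigr).
\]
For fixed $\eta$, Taylor expansion shows that this equals
$\exp(-\eta^2/2-\alpha^2D/2)+o(1)$; the cross term vanishes by the choice of
$\bar x$. By \eqref{eq:Xi}, it is bounded in modulus by
$\exp(-c\eta^2+C\alpha^2D)$. Apply dominated convergence, and divide by the
same integral at $\alpha=0$. A fixed translate of $Y/\sigma$ then has
characteristic function $\exp(-\chi^2D/(2\sigma^2))+o(1)$, as required.
\end{proof}

\subsection{Bounded variance}

Call a law $p$ on $\mathbb Z_{\geq0}$ \emph{strictly log-concave} if it is
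log-concave and $p_j^2>p_{j-1}p_{j+1}$ throughout its support.

\begin{proposition}\label{prop:Bsmall}
In regime \textup{(B)} with $\sigma=O(1)$, an integer translate of $X$
converges along a subsequence to a strictly log-concave law.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:poles}, the point masses of $X$ and $Y+Z$ differ by $o(1)$,
so we may study $Y+Z$. Here $q_0=O(1/n)$.

Call $t$ \emph{excited} if $x_t\leq m$ and $B_t=0$, or if $x_t>m$ and $B_t=1$.
This event has probability at most $\min\{2v_t,q_0^{|x_t-\zeta|}\}$.
Conditioning on $N=k$ increases its probability by at most a constant factor,
by Lemma~\ref{lem:mean} and by \eqref{eq:BMM} applied to $N-B_t$. Since
$nq_0^{3/2}\to0$, with probability $1-o(1)$ all excited indices have
$x_t\in\{m-1,m,m+1\}$. We restrict to this event.

Let $H_a$ be the number of excited indices with $x_t=a$. The condition $N=k$
makes $H_{m+1}-H_m-H_{m-1}$ constant. Up to additive constants, $Y$ therefore
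equals both $H_{m-1}+H_{m+1}$ and $2H_{m-1}+H_m$. The mean of $H_{m-1}$ is
$O(M)$, and one of $H_m,H_{m+1}$ has bounded mean because $\sigma=O(1)$. Call
that one $H$. Thus a translate of $Y$ is nonnegative with bounded mean.

Suppose that $M\to0$. Then $H_{m-1}=Z=0$ with probability $1-o(1)$. Given
$H_{m-1}=0$, the law of $H$ is proportional to
$\binom{r_m}{H_m}\binom{r_{m+1}}{H_{m+1}}q_0^{H}$, where $H_{m+1}-H_m$ is
constant. This law is log-concave and satisfies
$p_j^2\geq(1+1/j)p_{j-1}p_{j+1}$ for $j\geq1$. Its subsequential limits are
therefore strictly log-concave.

Suppose that $M$ has a positive limit. With an error $O(nq_0^2)=o(1)$ in total
variation, we may replace $Z$ by a sum of independent variables of two kinds:
one Bernoulli trial with odds $q_0$ for each $t$ with $x_t=m\pm1$, and a
Poisson variable with mean $(r+s-r_{m-1}-r_{m+1})q_0\geq\varepsilon M$. The
probability that some excited index also has a successful trial is
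$O(nq_0^{3/2})=o(1)$, so we may exclude this event too.

Put $k_0=k-\sum_{a<m}r_a$. Up to translation, the sum of $Y$ and the trials
now has law proportional to $a_jq_0^j$, where
\[
 \sum_ja_jq^j=\CT_z\;z^{-k_0}(1+z)^{r_m}(1+q+q/z)^{r_{m-1}}(1+q+qz)^{r_{m+1}}.
\]
Write the last two bases as $1+q(1+z)/z$ and $1+q(1+z)$. Expanding gives
\[
 a_j=\sum_{i+i'=j}\binom{r_{m-1}}{i}\binom{r_{m+1}}{i'}\binom{r_m+j}{k_0+i}.
\]
In the indices $k_0+i$ and $r_m-k_0+i'$, this is the binomial convolution of
two shifted and truncated rows of Pascal's triangle. It is log-concave by
Walkup's theorem. A translate of this law is supported on $\mathbb Z_{\geq0}$
and has bounded mean. Along a subsequence, the corresponding translate of
$Y+Z$ therefore converges to the convolution of a log-concave law on
$\mathbb Z_{\geq0}$ with a Poisson law of positive mean.
Lemma~\ref{lem:poisson} completes the proof.
\end{proof}

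\subsection{The pole at \texorpdfstring{$z=-1$}{z=-1}}

\begin{proposition}\label{prop:C}
In regime \textup{(C)}, $X$ converges along a subsequence to a strictly
log-concave law.
\end{proposition}

\begin{proof}
By \eqref{eq:z0}, $1\leq k\leq z_0(r_1q_0+nq_0^2)$. So $k$ is bounded and
$r_1q_0$ is bounded below. We may assume that $k$ is constant, that
$r_1q_0\to a>0$, and that $(r+s-r_1)q_0\to a'$. Here $a'>0$ because
$s\geq\varepsilon n$. Evaluate \eqref{eq:small} on $|z|=2$. Uniformly for
$|u|=1$,
\[
 f(q_0u)\longrightarrow e^{(a+a')u}\,\CT_z\frac{z^{-k}e^{auz}}{1+1/z}
 =e^{a'u}\cdot e^{au}\sum_{j\geq0}\frac{(-1)^j(au)^{k+j}}{(k+j)!}.
\]
We have
\[
 e^y\sum_{j\geq0}\frac{(-1)^jy^{k+j}}{(k+j)!}
 =\frac1{(k-1)!}\sum_{j\geq0}\frac{y^{k+j}}{j!\,(k+j)},
\]
since both sides vanish at $0$ and have derivative $e^yy^{k-1}/(k-1)!$. The
sequence $1/(j!\,(k+j))$ is log-concave, because
$\frac{j+1}{j}\bigl(1-(k+j)^{-2}\bigr)\geq1$ for $j,k\geq1$. The limit law of
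$X$ is thus a log-concave law convolved with a Poisson law of mean $a'$, and
Lemma~\ref{lem:poisson} applies.
\end{proof}

\section{Completion of the kernel theorem and the main theorem}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Suppose that the theorem fails, and take the sequence of
Section~\ref{sec:regimes}. In regime (A), and in regime (B) with
$\sigma\to\infty$, Propositions~\ref{prop:A} and~\ref{prop:Blarge} allow us to
apply Lemma~\ref{lem:fourier}. This contradicts \eqref{eq:failure}.

In the remaining cases, Propositions~\ref{prop:Bsmall} and~\ref{prop:C} show
that a translate of $X$ converges to a strictly log-concave law $\bar p$.
Since $\PP(X\geq d)=\frac12$, the corresponding translate of $d$ is bounded,
and we may assume that it is a constant $\bar d$. The law $\bar p$ gives mass
$\frac12$ to each of $\{j<\bar d\}$ and $\{j\geq\bar d\}$, so $\bar d$ lies in
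its support. Hence $\bar p_{\bar d}^{\,2}>\bar p_{\bar d-1}\bar p_{\bar d+1}$,
which again contradicts \eqref{eq:failure} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_0=\max\{10,n_1\}$, where $n_1$ is given by Theorem~\ref{thm:kernel}
with $\varepsilon=1/5$. By Proposition~\ref{prop:factor}, only the nonzero
$c_j$ with $j<\rho$ need attention. In \eqref{eq:factor}, put
$s=\max\{j,P-1\}$. Then $n/5\leq(n-2)/4\leq s\leq n$ and $P+r\leq n$, so
$[s]!\,W$ is log-concave. The other factors in \eqref{eq:factor} are a
monomial and $q$-integers, and they preserve log-concavity.
\end{proof}

\section{Consequences and open problems}\label{sec:open}

At most finitely many abelian Hessenberg functions have an elementary
coefficient that is not log-concave. Any such function has rank at least four
by \cite[Theorem~1.1]{K}, and order at least $13$ by the computation reported
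in \cite[Section~5]{AN}. No corresponding finiteness statement holds for
general Hessenberg functions. Adding an isolated vertex multiplies $X_{G_h}$
by $e_1$, so the example of \cite{K} yields a failure in every order
$n\geq13$.

We leave two problems open.
\begin{enumerate}
\item Show that one may take $n_0=1$. We expect this to be true, but even an
explicit version of the estimates above would probably leave a range too large
to enumerate.
\item Decide whether the $q$-hit numbers of all Ferrers boards are
log-concave. This would require control of $[P-1]!\,W$ when $P$ is small
compared with $r$, where Theorem~\ref{thm:kernel} does not apply.
\end{enumerate}

\subsection*{Verification and provenance}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:kernel} use no computer
calculation. Their external inputs are Proposition~\ref{prop:AN}, Walkup's
theorem, the bound \eqref{eq:BMM}, and standard facts from probability and
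complex analysis. They do not depend on the rank-three theorem of \cite{K}.

\end{document}
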